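\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\dA}{\mathbb A}
\newcommand{\dC}{\mathbb C}
\newcommand{\dL}{\mathbb L}
\newcommand{\dQ}{\mathbb Q}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\Lb}{\overline{\mathbb L}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\mathscr L}
\newcommand{\sP}{\mathscr P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tP}{\mathtt P}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
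\newcommand{\rd}{\,\mathrm d}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Anticyclotomic $p$-adic $L$-functions without the Birch lemma]{Anticyclotomic Rankin--Selberg $p$-adic $L$-functions without the Birch lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yifeng Liu's theorem that a bounded $p$-adic measure interpolates the central values of the anticyclotomic twists of an ordinary hermitian Rankin--Selberg product. The global input is still the Ichino--Ikeda formula. At the ordinary places we use functions supported on a compact part of the open orbit in the flag variety. The local integral is then the integral of a constant over a compact group, and the interpolation factor is the ratio of two inducing characters at one element. No zeta integral or Gauss sum is evaluated at these places, and there is no distribution relation to check.
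\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bertolini and Darmon \cite{BD96} attached an anticyclotomic $p$-adic $L$-function to a modular form of weight two by summing a function on a definite quaternion algebra over CM points of $p$-power conductor. Waldspurger's formula relates these sums to central $L$-values. After the Ichino--Ikeda formula for unitary groups was proved in \cite{BPLZZ,BPCZ}, Yifeng Liu \cite{Liu} extended the construction to all ranks.

His result concerns a CM extension $E/F$ and a representation $\Pi=\Pi_n\boxtimes\Pi_{n+1}$ of $\GL_n(\dA_E^\infty)\times\GL_{n+1}(\dA_E^\infty)$ over a $p$-adic field $\dL$, whose factors are relevant (Definition \ref{de:relevant}). Suppose that $\Pi$ is semi-stably ordinary (Definition \ref{de:ordinary}) at each member of a set $\tP$ of $p$-adic places of $F$ that split in $E$, and let $\Gamma_\tP$ be the associated anticyclotomic Galois group. Then \cite[Theorem~5.2]{Liu} provides a unique bounded measure on $\Gamma_\tP$ whose value at a finite character $\chi$ of conductor $\prod_{v\in\tP}\fp_v^{c_v}$, with all $c_v\geq1$, is sent by every complex embedding $\iota$ to
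\[
\prod_{v\in\tP}\left(\frac{q_v^{n(n+1)(2n+1)/6}}{\iota\omega(\Pi_v)}\right)^{c_v}\cdot\cL^\iota(\chi).
\]
Here $\omega(\Pi_v)$ is an explicit $p$-adic unit and $\cL^\iota(\chi)$ is the normalized central value \eqref{eq:value}. The purpose of this note is to give a simpler proof of this statement, which is Theorem \ref{th:main} below.

The difficulty lies at the places in $\tP$. The proof in \cite{Liu} constructs ordinary Hecke eigenvectors, shows that their pairing is nonzero, and uses the nonvanishing of their Whittaker functions at the identity. It factors the local integral into two Rankin--Selberg integrals and evaluates them by the local Birch lemma \cite{KMS00,Jan11}, whose proof is an induction on $n$ with explicit character sums. A distribution relation and an index computation then produce the measure. Dongwen Liu and Sun \cite{LS} give a much more general construction by relative completed cohomology, which covers other weights and characters that we do not treat. For the factor at $p$, the alternative to the Birch lemma is the comparison of Rankin--Selberg integrals with open orbit integrals in \cite{LLSS}, proved by an induction with Godement sections. For $p$-adic families, see \cite{Dim,HY}.

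Our argument uses neither the Birch lemma nor this comparison. For $v\in\tP$, ordinarity presents the local representation as the image of a map $M\colon\Ind(\lambda)\to\Ind(\lambda')$ between unramified principal series, where $\lambda$ takes unit values. The diagonal $\GL_n$ has a free open orbit on the flag variety of $\GL_n\times\GL_{n+1}$. Let $f^\lambda_\chi\in\Ind(\lambda)$ be $\chi^{-1}\circ\det$ on the integral points of this orbit and zero elsewhere. This vector is integral and is linear in the function $\chi$, so its periods form a bounded measure. The main point is the identity
\[
Mf_\chi^\lambda=a\cdot\left(\lambda(t)/\lambda'(t)\right)^{c_v-1}f_\chi^{\lambda'},
\]
in which $t$ is a fixed diagonal element and $a\neq0$ does not depend on $\chi$. It holds because a single operator, which commutes with $M$, sends every Iwahori-fixed vector of either principal series to a multiple of $f_\chi$ (Lemma \ref{le:sign}). The matrix coefficient to be integrated is then visibly supported on $\GL_n(O_{F_v})$.

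Several ideas are borrowed. The overall plan, which is to multiply two period measures and apply the Ichino--Ikeda formula, is that of \cite{Liu}, and so is the treatment of the places outside $\tP$. Making measures from functions on an open orbit inside a principal series is the method of Spie{\ss} \cite{Spi14} and Gehrmann \cite{Geh18}; the open orbit is also central in \cite{Loe21,LS}. The tori in Lemma \ref{le:orbit}(3) are familiar from the theory of spherical varieties; see \cite{Sak13}. The sign argument in Lemma \ref{le:sign} is modeled on the one known for Whittaker functionals \cite{BM94,ChS18}. What we contribute is its use to obtain the displayed identity, and from it the local integral. No result of \cite{Liu} is assumed, and the results quoted from elsewhere are stated where they are needed.

\subsection*{Notation and conventions}

\begin{itemize}
\item Fix a prime $p$ and an integer $n\geq1$, and put $D\coloneqq n(n+1)(2n+1)/6$.

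\item Let $\dL/\dQ_p$ be a finite extension, with ring of integers $\dL^\circ$ and algebraic closure $\Lb$. The letter $\iota$ denotes an arbitrary embedding $\Lb\to\dC$, and also extension of scalars along it. Some of these embeddings are isomorphisms, so algebraic facts about smooth complex representations hold over $\Lb$.

\item Let $E/F$ be a CM extension, with conjugation $\mathtt c$ and quadratic character $\eta$. For a finite place $v$ of $F$, let $\fp_v$ be the maximal ideal of $O_{F_v}$ and $q_v$ its index. If $v$ splits, we fix a place $u$ of $E$ above it, and use it to identify unitary groups over $F_v$ with general linear groups over $E_u=F_v$.

\item Let $\tP$ be a set of $p$-adic places of $F$ that split in $E$. Take the profinite completion of $E^\times\backslash(\dA_E^\infty)^\times/\prod_{v\notin\tP}O_{E_v}^\times$ modulo torsion, and let $\Gamma_\tP$ be the image of its endomorphism $x\mapsto x/x^{\mathtt c}$. This is a free $\dZ_p$-module of finite rank. By Hilbert's Theorem 90, the finite id\`eles of norm one map to $\Gamma_\tP$.

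\item The letter $\chi$ denotes a continuous character $\Gamma_\tP\to\Lb^\times$ of finite order. We view it as an automorphic character $\prod_v\chi_v$ of $\mathrm U(1)$, with base change $\wt\chi(x)\coloneqq\chi(x/x^{\mathtt c})$. Thus $\chi_v$ is trivial for nonsplit $v$ and unramified for $v\notin\tP$. The \emph{conductor} of $\chi$ is $\prod_{v\in\tP}\fp_v^{c_v}$, where $\fp_v^{c_v}$ is the conductor of $\chi_v\colon F_v^\times\to\Lb^\times$.
\end{itemize}

\section{Gan--Gross--Prasad periods}\label{ss:ggp}

\begin{definition}\label{de:relevant}
A representation $\Pi_N$ of $\GL_N(\dA_E^\infty)$ over $\dL$ is \emph{relevant} if, for every $\iota$, $\iota\Pi_N$ is the finite part of an automorphic representation $\Pi_N^{(\iota)}$ with two properties.
\begin{enumerate}
\item It is an isobaric sum of distinct conjugate self-dual cuspidal representations whose $\As^{(-1)^N}$ $L$-functions are regular at $1$. We write $d(\Pi_N)$ for their number.
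\item Its archimedean components are the base change of the trivial representation of the compact group $\mathrm U(N)$.
\end{enumerate}
\end{definition}

Fix relevant $\Pi_n$ and $\Pi_{n+1}$, and put $\Pi\coloneqq\Pi_n\boxtimes\Pi_{n+1}$. All local components of $\iota\Pi$ are tempered \cite[Theorem~1.2]{Car12}. We omit archimedean factors from $L$-functions, and put $\Delta_{n+1}\coloneqq\prod_{i=1}^{n+1}L(i,\eta^i)$ and
\begin{equation}\label{eq:value}
\cL^\iota(\chi)\coloneqq\frac{\Delta_{n+1}\cdot L(\frac12,\iota(\Pi_n\otimes\wt\chi)\times\iota\Pi_{n+1})}
{2^{d(\Pi_n)+d(\Pi_{n+1})}\cdot L(1,\iota\Pi_n,\As^{(-1)^n})L(1,\iota\Pi_{n+1},\As^{(-1)^{n+1}})}.
\end{equation}
For a finite place $v$, let $\cL_v^\iota(\chi)$ be the corresponding quotient of local factors, without the power of $2$. It is finite and nonzero by temperedness.

Given a hermitian space $V_n$ of rank $n$ over $E$, let $V_{n+1}$ be its orthogonal sum with a line spanned by a vector of norm $1$. Let $H\coloneqq\mathrm U(V_n)$, embedded diagonally in $G\coloneqq\mathrm U(V_n)\times\mathrm U(V_{n+1})$. Put $\Sigma\coloneqq(\Pi_n^{(\iota)}\otimes\iota\wt\chi)\boxtimes\Pi_{n+1}^{(\iota)}$. We call an irreducible cuspidal representation $\sigma$ of $G(\dA_F)$ a \emph{descent} of $\Sigma$ if $\sigma_v\simeq\Sigma_u$ for almost all split $v$. We quote four results about complex representations.
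\begin{enumerate}
\item[(A)] A descent $\sigma$ has multiplicity one, and $\sigma_v$ has base change $\Sigma_v$ for every $v$. In particular, $\sigma_v$ is tempered. See \cite{Mok15,KMSW} and \cite[Remark~1.1.4.1]{BPCZ}.

\item[(B)] If $\cL^\iota(\chi)\neq0$, then for some $V_n$ there is a descent on which the integral over $H(F)\backslash H(\dA_F)$ is nonzero \cite[Theorem~1.1.5.1]{BPCZ}.

\item[(C)] For a real place $v$, there is only one pair $(V_{n,v},\sigma_v)$ such that $\sigma_v$ has base change $\Sigma_v$ and carries a nonzero continuous $H(F_v)$-invariant linear form \cite{BP20}.

\item[(D)] Let $V_n$ be totally positive definite and let $\sigma$ be a descent with $\sigma_\infty$ trivial. Use Tamagawa measures. Write the one on $H(\dA_F)$ as a product of local measures with $\vol H(F_\infty)=1$, and write the Petersson product as $\prod_{v<\infty}(\ ,\ )_v$. Then for $\varphi=\otimes_v\varphi_v\in\sigma$,
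\[
\left|\int_{H(F)\backslash H(\dA_F)}\varphi(h)\rd h\right|^2
=\cL^\iota(\chi)\prod_{v<\infty}\frac{1}{\cL_v^\iota(\chi)}\int_{H(F_v)}(h\varphi_v,\varphi_v)_v\rd h.
\]
This is the Ichino--Ikeda formula \cite[Theorem~1.1.6.1]{BPCZ}, in which the archimedean $L$-factors have canceled. The local integrals converge absolutely. The factor at $v$ is $1$ if all data are unramified, $\varphi_v$ is a spherical unit vector, and $\vol H(O_{F_v})=1$ \cite[Proposition~2.1, Theorem~2.12]{Har14}.
\end{enumerate}

For $V_n$ totally positive definite, let $\cA$ be the space of locally constant $\Lb$-valued functions on the compact set $G(F)\backslash G(\dA_F^\infty)$. The Tamagawa measures give this set volume $4$ and $H(F)\backslash H(\dA_F^\infty)$ volume $2$, so open compact subsets have rational volume. Hence the bilinear Petersson pairing $\langle\ ,\ \rangle$ on $\cA$ and the periods
\[
P_\chi(\varphi)\coloneqq\int_{H(F)\backslash H(\dA_F^\infty)}\varphi(h)\chi(\det h)\rd h
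\]
are finite sums in $\Lb$. We choose the local measures in (D) to be rational at all finite places, with $\vol H(O_{F_v})=1$ for almost all $v$.

\begin{lemma}\label{le:descent}
Suppose that $\cL^{\iota_0}(\chi_0)\neq0$ for some $\iota_0$ and $\chi_0$. Then there are a totally positive definite $V_n$ and irreducible subrepresentations $\pi,\pi^\vee\subseteq\cA$ such that
\begin{enumerate}
\item $P_{\chi_0}$ is nonzero on $\pi$;
\item $\pi_v\simeq\Pi_u\otimes_\dL\Lb$ for every split $v$;
\item for every $\iota$, $\iota\pi$ is a descent of $\Pi_n^{(\iota)}\boxtimes\Pi_{n+1}^{(\iota)}$, and $\iota\pi^\vee$ is its complex conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $V_n$ and $\sigma$ from (B). The trivial representation of $\mathrm U(n)\times\mathrm U(n+1)$ carries an invariant form, so by (A) and (C), $V_n$ is totally positive definite and $\sigma_\infty$ is trivial. The space $\cA$ is a direct sum of absolutely irreducible representations. By multiplicity one, the twist of $\sigma$ by $\iota_0\chi_0^{-1}\circ\det$ on the first factor is $\iota_0\pi$ for one summand $\pi$, and its complex conjugate is $\iota_0\pi^\vee$ for a summand $\pi^\vee$ contragredient to $\pi$. This gives (1). Statement (2) can be checked after applying $\iota_0$, where it is part of (A). The first half of (3) follows from (2), and the second half from multiplicity one.
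\end{proof}

Until the proof of Theorem \ref{th:main}, we assume the hypothesis of the lemma and fix such $\pi$ and $\pi^\vee$. We factor them, together with the pairing between them, over the finite places.

\begin{lemma}\label{le:rational}
Let $v$ be a finite place, $\varphi\in\pi_v$, and $\varphi^\vee\in\pi_v^\vee$. There are elements $\cL_v(\chi)$ and $\alpha_v^\chi(\varphi,\varphi^\vee)$ of $\Lb$ such that, for every $\iota$,
\[
\iota\cL_v(\chi)=\cL_v^\iota(\chi),\qquad
\iota\alpha_v^\chi(\varphi,\varphi^\vee)=\int_{H(F_v)}\iota\bigl(\langle h\varphi,\varphi^\vee\rangle\chi_v(\det h)\bigr)\rd h.
\]
\end{lemma}

\begin{proof}
The local Langlands correspondence for $\GL_N$, twisted by $|\ |^{(1-N)/2}$, commutes with automorphisms of $\dC$ \cite[\S7]{Hen01}. So it attaches to $\Pi_{N,v}$ a Weil--Deligne representation $r_N$ over $\Lb$, compatibly with all $\iota$. The Rankin--Selberg and Asai factors in $\cL_v^\iota(\chi)$ are the images of $L(n,r_n\otimes r_{n+1}\otimes\wt\chi_v)$ and $L(N,\As^{(-1)^N}r_N)$. These are values at integers, so they are defined in $\Lb$.

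For the integral, we absorb $\chi_v$ into $\pi_v$. By averaging, we may assume that $\varphi$ and $\varphi^\vee$ are fixed by a special maximal compact subgroup $K$ of $H(F_v)$. The Cartan decomposition indexes $K\backslash H(F_v)/K$ by the elements $a=\diag(\varpi^{a_1},\dots,\varpi^{a_r})$ with $a_1\geq\dots\geq a_r$. For split $v$, $r=n$ and $\varpi$ is a uniformizer of $F_v$. For nonsplit $v$, $r$ is the Witt index, $a_r\geq0$, $\varpi$ is a uniformizer of $E_v$, and the matrix gives the action on a maximal isotropic subspace.

Sort these elements into finitely many classes according to the signs ($+$, $0$, or $-$) of all $a_i$ and $a_i-a_{i+1}$. Each class consists of the products $b_1^{m_1}\cdots b_k^{m_k}$ with $m_j\geq1$, for certain distinct $b_j$ with exponents $(1,\dots,1,0,\dots,0)$ or $(0,\dots,0,-1,\dots,-1)$. On a class we have $\vol(KaK)=C\delta_H(a)^{-1}$, where $C\in\dQ$ and $\delta_H$ is the modulus character of the minimal parabolic subgroup of $H$ (\cite[(3.2.15)]{Mac71}, \cite[\S3.3]{Tit79}).

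All elements of a class determine the same parabolic subgroup of $G(F_v)$. Choose a congruence subgroup $J\subseteq G(F_v)$ that fixes $\varphi$ and $\varphi^\vee$ and has an Iwahori factorization with respect to this parabolic subgroup. Let $e_J$ be the average over $J$. Then $a\mapsto e_Jae_J$ is multiplicative on the monoid generated by the $b_j$ \cite[Lemma~4.1.5]{Cas}. Put $T_j\coloneqq\delta_H(b_j)^{-1}e_Jb_j$, acting on the finite-dimensional space $\pi_v^J$. The contribution of the class to the integral is obtained by applying $\iota$ to the coefficients of
\[
R(Z)\coloneqq C\sum_{m_1,\dots,m_k\geq1}Z^{m_1+\dots+m_k}\langle T_1^{m_1}\cdots T_k^{m_k}\varphi,\varphi^\vee\rangle
=C\Bigl\langle\prod_jZT_j(1-ZT_j)^{-1}\varphi,\varphi^\vee\Bigr\rangle
\]
and summing at $Z=1$. This sum converges absolutely, and $R\in\Lb(Z)$. By Abel's theorem, $R$ is regular at $1$ and the sum is $\iota R(1)$.
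\end{proof}

Apply (D) to the twist of $\iota\pi$ by $\iota\chi$ and polarize. For factorizable $\varphi\in\pi$ and $\varphi^\vee\in\pi^\vee$, and for all $\chi$ and $\iota$, we obtain
\begin{equation}\label{eq:ii}
\iota\bigl(P_\chi(\varphi)P_{\chi^{-1}}(\varphi^\vee)\bigr)
=\cL^\iota(\chi)\cdot\iota\prod_{v<\infty}\frac{\alpha_v^\chi(\varphi_v,\varphi_v^\vee)}{\cL_v(\chi)}.
\end{equation}

\begin{proposition}\label{pr:away}
There are vectors $\varphi^\tP=\otimes_{v\notin\tP}\varphi_v$ and $\varphi^{\vee\tP}=\otimes_{v\notin\tP}\varphi_v^\vee$ such that $\alpha_v^\chi(\varphi_v,\varphi_v^\vee)=\cL_v(\chi)$ for every finite $v\notin\tP$ and every $\chi$.
\end{proposition}

\begin{proof}
Since $\chi_v$ is unramified for $v\notin\tP$, the normalized spherical vectors work outside a finite set of places independent of $\chi$. At a remaining nonsplit place, $\chi_v$ is trivial, and $\alpha_v^\chi\neq0$ by \eqref{eq:ii} and Lemma \ref{le:descent}(1). So we only need to rescale a pair of vectors.

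At a remaining split place, identify $\Lb$ with $\dC$. Tempered representations of general linear groups are generic, so we may realize $\pi_v$ and $\pi_v^\vee$ in Whittaker models for mutually inverse characters. Let $Z(s,\cdot)$ be the Rankin--Selberg integral for $\GL_n\times\GL_{n+1}$, and write $\chi_v=|\ |^z$ with $z$ purely imaginary. By \cite[Proposition~4.10]{Zha14},
\[
\alpha_v^\chi(W,W^\vee)=C\cdot Z(\tfrac12+z,W)\,Z(\tfrac12-z,W^\vee),
\]
where $C\neq0$ depends only on the normalization of measures and pairings. By \cite[Theorem~2.7]{JPSS83}, there are $W$ and $W^\vee$ for which $Z(s,W)$ and $Z(s,W^\vee)$ are the Rankin--Selberg $L$-factors of $\pi_v$ and $\pi_v^\vee$. For this pair, $\alpha_v^\chi/\cL_v(\chi)$ is a nonzero constant independent of $\chi$, and we rescale.
\end{proof}

\section{Bounded measures}

A \emph{measure} on a profinite group is an $\Lb$-linear form on the locally constant $\Lb$-valued functions that maps the $\dL^\circ$-valued ones into a finitely generated $\dL^\circ$-module. Put $\dL[[\Gamma_\tP]]^\circ\coloneqq\dL^\circ[[\Gamma_\tP]]\otimes_{\dL^\circ}\dL$. The measures on $\Gamma_\tP$ form the ring $\dL[[\Gamma_\tP]]^\circ\otimes_\dL\Lb$, which is a domain because $\Gamma_\tP$ is free over $\dZ_p$. We write $[\gamma]$ for the Dirac measure at $\gamma$, and $\dag$ for the involution with $\mu^\dag(\chi)=\mu(\chi^{-1})$.

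\begin{lemma}\label{le:unique}
Let $\mu$ be a measure on $\Gamma_\tP$. If $\mu(\chi)=0$ whenever $\chi$ is ramified at every $v\in\tP$, then $\mu=0$.
\end{lemma}

\begin{proof}
For $v\in\tP$, let $\gamma_v\in\Gamma_\tP$ be the image of $(1+p,(1+p)^{-1})\in E_v^\times$. If $\gamma_v$ were trivial, a positive power of this id\`ele would lie in the closure of $O_E^\times$ in $\prod_{v'\in\tP}O_{E_{v'}}^\times$. As $O_F^\times$ has finite index in $O_E^\times$, a further power would be fixed by $\mathtt c$, which is false. So $\gamma_v\neq1$. The measure $\mu\cdot\prod_{v\in\tP}([\gamma_v]-1)$ vanishes at every finite character, so it is zero. Hence $\mu=0$.
\end{proof}

\section{Ordinary places}\label{ss:ordinary}

In this section we fix $v\in\tP$, write $F,O,\fp,q$ for $F_v,O_{F_v},\fp_v,q_v$, and choose a uniformizer $\varpi$. Induction is always unnormalized.

\begin{definition}\label{de:ordinary}
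We call $\Pi_v$ \emph{semi-stably ordinary} if, for $N=n,n+1$, there are unramified characters $\beta_{N,1},\dots,\beta_{N,N}\colon F^\times\to\dL^{\circ\times}$ such that $\Pi_{N,u}$ embeds in the representation induced from the character $\prod_i\beta_{N,i}(x_i)|x_i|^{N+1-2i}$ of the upper triangular Borel subgroup. In this case we put
\[
\omega(\Pi_v)\coloneqq\prod_{N=n,n+1}\ \prod_{i=1}^n\left(\frac{\beta_{N,i}(\varpi)}{\beta_{N,N+1-i}(\varpi)}\right)^{n+1-i}.
\]
\end{definition}

These are the definitions of \cite[\S4]{Liu}, whose characters $\mu_i$ are our $\beta_{N,i}|\ |^{1-i}$.

Choose coordinates in which $G=\GL(O^n)\times\GL(O^{n+1})$ as a group scheme over $O$, and $H=\GL(O^n)$ fixes the last vector of the standard basis $e_1,\dots,e_{n+1}$. Put $e_0\coloneqq e_1+\dots+e_{n+1}$ and consider the two flags
\[
X_i\coloneqq\langle e_1,\dots,e_i\rangle\subset O^n\quad(1\leq i<n),\qquad
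Y_i\coloneqq\langle e_0,e_{i+1},\dots,e_n\rangle\subset O^{n+1}\quad(1\leq i\leq n).
\]
Let $B\subset G$ be their stabilizer. We write elements of $G$ as pairs of matrices in the bases $(e_1,\dots,e_n)$ and $(e_0,e_n,\dots,e_1)$, so that $B$ is upper triangular. Let $U^-$ be the lower triangular unipotent subgroup, and let $I\subset G(O)$ be the preimage of $B(O/\fp)$. The parabolic subgroup $Q_s\supset B$ attached to a simple reflection $s$ is the stabilizer of all but one of the $2n-1$ modules $X_i$, $Y_i$.

\begin{lemma}\label{le:orbit}
The following hold.
\begin{enumerate}
\item $B(R)\cap H(R)=\{1\}$ for every $O$-algebra $R$.
\item $I\subseteq B(O)H(O)$.
\item For every simple reflection $s$, there is a cocharacter $h_s\colon\mathbb G_m\to H\cap Q_s$ over $O$ with $\det h_s(x)=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element of $B(R)\cap H(R)$ preserves $\langle e_1,\dots,e_i\rangle$ and $\langle e_{i+1},\dots,e_n\rangle$ for all $i$, so it scales each $e_i$. It also fixes $e_{n+1}$ and preserves the line through $e_0$, so it is trivial. This is (1).

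Taking for $R$ the dual numbers over $O/\fp$, and noting that $\dim H=n^2=\dim G-\dim B$, we see that the multiplication map $B\times H\to G$ is \'etale at the identity. By Hensel's lemma, $B(O)H(O)$ contains every element congruent to $1$ modulo $\fp$. This gives (2).

For (3), let $e_1^*,\dots,e_{n+1}^*$ be the basis dual to $e_1,\dots,e_{n+1}$. Take $h_s(x)\coloneqq1+(x-1)\,y\otimes y^*$, with $(y,y^*)$ as follows:
\[
\begin{array}{c|c|c|c|c}
\text{omitted module}&y&y^*&y\text{ lies in}&y^*\text{ kills}\\\hline
X_j&e_{j+1}&e_{j+1}^*-e_j^*&X_{i>j},\ Y_{i\leq j}&X_{i<j},\ Y_{i>j}\\
Y_j\ (j<n)&e_j&e_j^*-e_{j+1}^*&X_{i\geq j},\ Y_{i<j}&X_{i<j},\ Y_{i>j}\\
Y_n&e_n&e_n^*&Y_{i<n}&X_{i<n}
\end{array}
\]
Since $y^*(y)=1$ and $y^*(e_{n+1})=0$, this is a cocharacter of $H$ with determinant $x$. It preserves every module that contains $y$ or is killed by $y^*$.
\end{proof}

Let $\lambda$ be an unramified character of the diagonal torus. We denote by $\Ind(\lambda)$ the space of locally constant $f\colon G(F)\to\Lb$ with $f(bg)=\lambda(b)f(g)$ for $b\in B(F)$. The group $G(F)$ acts by right translation.

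\begin{notation}
We use two kinds of vectors in $\Ind(\lambda)$.
\begin{enumerate}
\item For $w$ in the Weyl group, $\one_w^\lambda$ is supported on $B(F)wI$ and equals $1$ on $wI$. These vectors form a basis of $\Ind(\lambda)^I$. For $w=1$ we write $\one^\lambda$.
\item For a locally constant function $\phi\colon O^\times\to\Lb$, $f_\phi^\lambda$ is supported on $B(F)H(O)$ and satisfies $f_\phi^\lambda(k)=\phi(\det k^{-1})$ for $k\in H(O)$. This is well defined because, by Lemma \ref{le:orbit}(1,2), $H(O)$ maps homeomorphically onto an open compact subset of $B(F)\backslash G(F)$.
\end{enumerate}
\end{notation}

Over the residue field we have $BwQ_s=BwB\sqcup BwsB$. Therefore
\begin{equation}\label{eq:pair}
\one_w^\lambda+\one_{ws}^\lambda\quad\text{is fixed by }Q_s(O).
\end{equation}
Put
\[
t\coloneqq\bigl(\diag(\varpi^n,\dots,\varpi),\diag(\varpi^n,\dots,\varpi,1)\bigr)\in B(F).
\]
The map $g\mapsto t^{-1}gt$ multiplies the $(i,j)$ entries by $\varpi^{i-j}$. Let $U_0\coloneqq U^-(F)\cap I$ and $U_m\coloneqq t^{-m}U_0t^m$ for $m\geq0$. Elements of $U_m$ are congruent to $1$ modulo $\fp^{m+1}$. As $B(F)I=B(F)U_0$,
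\begin{equation}\label{eq:ball}
t^{-m}\one^\lambda\quad\text{is supported on $B(F)U_m$ and equals $\lambda(t)^{-m}$ on $U_m$.}
\end{equation}

The next lemma is a standard fact. It will give boundedness.

\begin{lemma}\label{le:lattice}
If $\lambda$ takes values in $\dL^{\circ\times}$, then every $\dL^\circ$-valued $f\in\Ind(\lambda)$ is an $\dL^\circ$-linear combination of $G(F)$-translates of $\one^\lambda$.
\end{lemma}

\begin{proof}
Reduction of flags modulo $\fp$ partitions $G(F)$ into finitely many right translates of $B(F)U_0$. So we may assume that $f$ is supported on $B(F)U_0$. For large $m$, $f$ is constant on each coset in $U_m\backslash U_0$, and we apply \eqref{eq:ball}.
\end{proof}

The following lemma takes the place of the Birch lemma.

\begin{lemma}\label{le:sign}
Let $\phi$ be a character of $O^\times$ of conductor $\fp^c$ with $c\geq1$. On any smooth representation of $G(F)$ over $\Lb$, define
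\[
\Theta_\phi f\coloneqq\int_{H(O)}\phi(\det k)\cdot kt^{1-c}f\rd k.
\]
There is a rational number $\kappa_c>0$ such that, for every unramified $\lambda$ and every $w$,
\[
\Theta_\phi\one_w^\lambda=(-1)^{\ell(w)}\kappa_c\,\lambda(t)^{1-c}f_\phi^\lambda.
\]
\end{lemma}

\begin{proof}
First let $w=1$. By \eqref{eq:ball} and Lemma \ref{le:orbit}(2), $\Theta_\phi\one^\lambda$ is supported on $B(F)H(O)$. It transforms under $H(O)$ by $\phi^{-1}\circ\det$, so it is a multiple of $f_\phi^\lambda$. The multiple is its value at the identity, namely
\[
\lambda(t)^{1-c}\int_{H(O)\cap B(O)U_{c-1}}\phi(\det k)\rd k.
\]
Modulo $\fp^c$, each $k$ in the domain lies in $B\cap H$, which is trivial by Lemma \ref{le:orbit}(1). So the integrand is $1$, and we take for $\kappa_c$ the volume of the domain, which is open and nonempty.

By \eqref{eq:pair}, it remains to show that $\Theta_\phi$ kills every vector $f$ fixed by some $Q_s(O)$. Choose $x\in O^\times$ with $x\equiv1\bmod\fp^{c-1}$ and $\phi(x)\neq1$, and put $h\coloneqq h_s(x)\in H(O)\cap Q_s(O)$. At most one entry of $h$ below the diagonal is nonzero. It is adjacent to the diagonal, and it lies in $\fp^{c-1}$ because $h\equiv1\bmod\fp^{c-1}$. Hence $t^{c-1}ht^{1-c}\in Q_s(O)$, and so $h$ fixes $t^{1-c}f$. The substitution $k\mapsto kh$ gives $\Theta_\phi f=\phi(x)\Theta_\phi f$, whence $\Theta_\phi f=0$.
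\end{proof}

\begin{lemma}\label{le:intertwine}
Let $\lambda,\lambda'$ be unramified, and let $M\colon\Ind(\lambda)\to\Ind(\lambda')$ be a $G(F)$-equivariant map with generic image. There is $a\in\Lb^\times$ such that
\[
Mf_\phi^\lambda=a\cdot\left(\lambda(t)/\lambda'(t)\right)^{c-1}f_\phi^{\lambda'}
\]
for every $c\geq1$ and every character $\phi$ of $O^\times$ of conductor $\fp^c$.
\end{lemma}

\begin{proof}
Write $M\one^\lambda=\sum_wa_w\one_w^{\lambda'}$ and put $a\coloneqq\sum_w(-1)^{\ell(w)}a_w$. Applying $\Theta_\phi$, which commutes with $M$, and canceling $\kappa_c$ gives the formula.

To see that $a\neq0$, take a character $\psi$ of $U^-(F)$ that is trivial on $U_0$ and nontrivial on the $O$-points of every simple root subgroup of $U^-$. The twisted Jacquet functor is exact, so a nonzero $\psi$-Whittaker functional on the image of $M$ extends to a $\psi$-Whittaker functional $\Lambda$ on $\Ind(\lambda')$. By the choice of $\psi$, $\Lambda$ kills every vector fixed by some $Q_s(O)$. Thus \eqref{eq:pair} gives $\Lambda(M\one^\lambda)=a\Lambda(\one^{\lambda'})$.

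On the other hand, $\Lambda\circ M$ is a nonzero Whittaker functional on $\Ind(\lambda)$. By Rodier's theorem (see \cite[\S1]{CS80}), on the functions supported in $B(F)U^-(F)$ every such functional is a nonzero multiple of $f\mapsto\int_{U^-(F)}f\psi^{-1}$. For $f=\one^\lambda$ this integral is $\vol(U_0)$. So $\Lambda(M\one^\lambda)\neq0$.
\end{proof}

\begin{proposition}\label{pr:ordinary}
Suppose that $\Pi_v$ is semi-stably ordinary. There are unramified characters $\lambda,\lambda^\vee$ with values in $\dL^{\circ\times}$, and $G(F)$-equivariant maps $\rho_v\colon\Ind(\lambda)\to\pi_v$ and $\rho_v^\vee\colon\Ind(\lambda^\vee)\to\pi_v^\vee$, such that
\[
\alpha_v^\chi\bigl(\rho_vf^\lambda_\phi,\rho_v^\vee f^{\lambda^\vee}_{\phi^{-1}}\bigr)
=\left(\frac{q^D}{\omega(\Pi_v)}\right)^c\cL_v(\chi)
\]
whenever $\phi\coloneqq\chi_v|_{O^\times}$ has conductor $\fp^c$ with $c\geq1$.
\end{proposition}

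\begin{proof}
Let $\delta$ be the modulus character of $B(F)$, and $\beta$ the character of the diagonal torus with components $\beta_{N,i}$. By hypothesis there is an embedding $j\colon\pi_v\to\Ind(\beta\delta)$. Let $\theta(g)\coloneqq w_0\,{}^{\mathrm t}g^{-1}w_0$, with $w_0$ the longest Weyl element. This automorphism preserves $B$ and $\delta$, and $\pi_v^\vee\simeq\pi_v\circ\theta$ by the theorem of Gelfand and Kazhdan. So there is also an embedding $j^\vee\colon\pi_v^\vee\to\Ind(\check\beta\delta)$, where $\check\beta\coloneqq\beta\circ\theta$.

For every unramified $\nu$, integration over $G(O)$ identifies $\Ind(\nu^{-1})$ with the contragredient of $\Ind(\nu\delta)$. Put
\[
\lambda\coloneqq\check\beta^{-1},\qquad\lambda^\vee\coloneqq\beta^{-1},\qquad\lambda'\coloneqq\beta\delta,
\]
and let $\rho_v$ and $\rho_v^\vee$ be the transposes of $j^\vee$ and $j$. We have $\beta(t)\check\beta(t)=\omega(\Pi_v)$ by definition. Also $\delta(t)=q^{-D}$, since $\binom{n+1}{3}+\binom{n+2}{3}=D$. Hence $\lambda(t)/\lambda'(t)=q^D/\omega(\Pi_v)$.

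The image of $M\coloneqq j\circ\rho_v$ is isomorphic to $\pi_v$, which is tempered and therefore generic. By Lemma \ref{le:intertwine}, for $h\in H(F)$,
\[
\bigl\langle h\rho_vf^\lambda_\phi,\rho_v^\vee f^{\lambda^\vee}_{\phi^{-1}}\bigr\rangle
=a\left(\frac{q^D}{\omega(\Pi_v)}\right)^{c-1}\int_{G(O)}f_\phi^{\lambda'}(gh)\,f_{\phi^{-1}}^{\lambda^\vee}(g)\rd g.
\]
The two factors of the integrand are supported on $B(F)H(O)h^{-1}$ and $B(F)H(O)$. By Lemma \ref{le:orbit}(1), these sets are disjoint unless $h\in H(O)$. For $h\in H(O)$, the integral is $\phi(\det h)^{-1}\vol(B(O)H(O))$. Multiplying by $\chi_v(\det h)$ and integrating over $h$, we get
\[
\alpha_v^\chi\bigl(\rho_vf^\lambda_\phi,\rho_v^\vee f^{\lambda^\vee}_{\phi^{-1}}\bigr)
=a\cdot\vol(H(O))\cdot\vol(B(O)H(O))\cdot\left(\frac{q^D}{\omega(\Pi_v)}\right)^{c-1}.
\]

Finally, $\pi_v$ and $\pi_v^\vee$ embed in unramified principal series, so inertia acts trivially in their Weil--Deligne representations. As $\chi_v$ is ramified, the Rankin--Selberg factor in $\cL_v(\chi)$ is $1$. So $\cL_v(\chi)$ is a nonzero constant independent of $\chi$, and it remains to rescale $\rho_v$.
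\end{proof}

\begin{remark}
The map $M$ is not required to be invertible. Thus ramified components, such as Steinberg representations, need no separate treatment.
\end{remark}

\section{Anticyclotomic $p$-adic $L$-function}

We return to global notation and assume that $\Pi_v$ is semi-stably ordinary for every $v\in\tP$. With the data of Propositions \ref{pr:away} and \ref{pr:ordinary}, and omitting the inducing characters from the notation, put
\[
\varphi_\chi\coloneqq\varphi^\tP\otimes\bigotimes_{v\in\tP}\rho_vf_{\chi_v}\in\pi,\qquad
\varphi_\chi^\vee\coloneqq\varphi^{\vee\tP}\otimes\bigotimes_{v\in\tP}\rho_v^\vee f_{\chi_v}\in\pi^\vee,
\]
where each $\chi_v$ is restricted to $O_{F_v}^\times$.

\begin{proposition}\label{pr:measure}
There are measures $\sP$ and $\sP^\vee$ on $\Gamma_\tP$ such that $\sP(\chi)=P_\chi(\varphi_\chi)$ and $\sP^\vee(\chi)=P_\chi(\varphi_\chi^\vee)$ for every $\chi$.
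\end{proposition}

\begin{proof}
For $g\in G(\dA_F^\infty)$, the rule
\[
\bigotimes_{v\in\tP}\phi_v\longmapsto\Bigl(\varphi^\tP\otimes\bigotimes_{v\in\tP}\rho_vf_{\phi_v}\Bigr)(g)
\]
is a linear form on the locally constant functions on $\prod_{v\in\tP}O_{F_v}^\times$. By Lemma \ref{le:lattice}, it maps $\dL^\circ$-valued functions into the $\dL^\circ$-module generated by the values of the single automorphic form $\varphi^\tP\otimes\bigotimes_v\rho_v\one$. That form takes finitely many values, so we have a measure. Its pushforward $\mu_g$ to $\Gamma_\tP$ satisfies $\mu_g(\chi)=\varphi_\chi(g)$.

Let $K^\tP\subset H(\dA_F^{\infty,\tP})$ be an open compact subgroup fixing $\varphi^\tP$. For every $\chi$, the function $h\mapsto\varphi_\chi(h)\chi(\det h)$ is right invariant under $K^\tP\prod_{v\in\tP}H(O_{F_v})$. This group has finitely many orbits on $H(F)\backslash H(\dA_F^\infty)$, say with representatives $h_i$ and volumes $m_i$. Then
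\[
\sP\coloneqq\sum_im_i\,[\det h_i]\cdot\mu_{h_i}
\]
has the required values. The same construction gives $\sP^\vee$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.2]{Liu}}]\label{th:main}
Let $\Pi_n$ and $\Pi_{n+1}$ be relevant, and suppose that $\Pi_v$ is semi-stably ordinary for every $v\in\tP$. Then exactly one element $\sL\in\dL[[\Gamma_\tP]]^\circ$ satisfies
\begin{multline*}
\iota\sL(\chi)=\prod_{v\in\tP}\left(\frac{q_v^{n(n+1)(2n+1)/6}}{\iota\omega(\Pi_v)}\right)^{c_v}\\
\times\frac{\Delta_{n+1}\cdot L(\frac12,\iota(\Pi_n\otimes\wt\chi)\times\iota\Pi_{n+1})}
{2^{d(\Pi_n)+d(\Pi_{n+1})}\cdot L(1,\iota\Pi_n,\As^{(-1)^n})L(1,\iota\Pi_{n+1},\As^{(-1)^{n+1}})}
\end{multline*}
for all embeddings $\iota\colon\Lb\to\dC$ and all finite characters $\chi\colon\Gamma_\tP\to\Lb^\times$ of conductor $\prod_{v\in\tP}\fp_v^{c_v}$ with every $c_v\geq1$.
\end{theorem}

\begin{proof}
Lemma \ref{le:unique} gives uniqueness, even among measures with coefficients in $\Lb$. If $\cL^\iota(\chi)=0$ for all $\iota$ and $\chi$, we take $\sL=0$. Otherwise Lemma \ref{le:descent} applies, and we put
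\[
\sL\coloneqq\sP\cdot(\sP^\vee)^\dag,
\]
so that $\sL(\chi)=P_\chi(\varphi_\chi)P_{\chi^{-1}}(\varphi^\vee_{\chi^{-1}})$. Apply \eqref{eq:ii} to this product. The local factor is $1$ for $v\notin\tP$ by Proposition \ref{pr:away}, and it is $(q_v^D/\omega(\Pi_v))^{c_v}$ for $v\in\tP$ by Proposition \ref{pr:ordinary}. This is the interpolation formula.

It remains to see that $\sL$ has coefficients in $\dL$. For $\tau\in\Gal(\Lb/\dL)$ we have
\[
\iota\bigl((\tau\sL)(\chi)\bigr)=(\iota\tau)\bigl(\sL(\tau^{-1}\chi)\bigr).
\]
The right-hand side of the interpolation formula is the same for $(\iota\tau,\tau^{-1}\chi)$ as for $(\iota,\chi)$, because $\Pi$ and $\omega(\Pi_v)$ are defined over $\dL$. By uniqueness $\tau\sL=\sL$, and so $\sL\in\dL[[\Gamma_\tP]]^\circ$.
\end{proof}

\begin{remark}
In \cite{Liu} this measure is denoted by $\sL^0_{\mathcal E_\tP}(\Pi)$, and $\Pi$ is assumed to be coherent, that is, of root number $+1$. The proof above does not need this assumption. For incoherent $\Pi$, all the values vanish and $\sL=0$.
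\end{remark}

\end{document}
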